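\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\allowdisplaybreaks

\begin{document}

\title{Spectral Form Factor to All Orders for Chaotic Dynamics\\
with General Magnetic Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum to all orders the periodic orbit expansion of the form factor that
correlates the spectra of a chaotic system at two weak magnetic fields.
The magnetic phases need not be Gaussian: they may be any symmetric process
with stationary independent increments. At equal fields the sum is a single
integral. It gives the Pandey--Mehta crossover for Gaussian phases, and it
departs from that crossover at the third order whenever the phase has jumps
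other than multiples of $\pi$. At different fields the sum is an explicit
multiple integral. For Gaussian phases it reduces to the random matrix
formula of Taniguchi, Hashimoto, Simons and Altshuler.
\end{abstract}

\section{Introduction}

The energy levels of a classically chaotic system are believed to obey
random matrix theory (RMT) \cite{BGS}. Periodic orbit theory \cite{Gut}
explains this through the expansion of the form factor $K(\tau)$, where
$\tau$ is the time in units of the Heisenberg time $T_H$. The first term is
due to Berry \cite{Berry} and the second to Sieber and Richter \cite{SR}.
M\"uller et al.\ \cite{MHBHA} found all terms for the Gaussian orthogonal
and unitary ensembles (GOE and GUE).

A weak magnetic field drives a crossover between these two classes. Saito
and Nagao \cite{SN} treated the magnetic phase as a Brownian motion and
recovered the result of Pandey and Mehta \cite{PM} through the third order.
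Nagao et al.\ \cite{NBM} summed all orders for two fields within the GUE
class, and left the sum in the crossover as a conjecture. Kuipers and Sieber
\cite{KS} included a further parameter and open leads, and checked finitely
many orders. Saito et al.\ \cite{SNMB} computed the oscillatory terms through
the second order and identified the general terms with the diagrams of a
replica sigma model. All these works assume Gaussian phases. Inside the
crossover they also take the two fields to be equal.

In this paper we remove both restrictions and sum the whole series. The
Gaussian assumption is a real restriction. Suppose that a cavity has a short
handle threaded by an Aharonov--Bohm flux. Then the phase changes by a finite
amount at each passage through the handle, and only a few passages are needed
to break time reversal symmetry.

The RMT prediction at equal fields, with crossover parameter $\mu$, is
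\begin{align}
K_{\rm RM}(\tau)&=\tau+\frac12\int_{1-2\tau}^1 dk\,
\frac{k}{k+2\tau}\,e^{-\mu(k+\tau)}\nonumber\\
&=\tau+\tau e^{-\mu}-2\tau^2e^{-\mu}
+\tau^3e^{-\mu}\Big(2+\frac{\mu^2}{6}\Big)+\cdots .\label{PM}
\end{align}
We shall show that the periodic orbit series converges for $|\tau|<1/2$ to
\begin{equation}
K_{\rm po}(\tau)=\tau+\frac12\int_{1-2\tau}^1 dk\,
\frac{k\,\Phi(k)}{(k+2\tau)\,\Phi(k+2\tau)},\label{one}
\end{equation}
where
\begin{equation}
\ln\Phi(k)=\lb\,\ln(\cos^2\theta+k^2\sin^2\theta)\,\rb .\label{Phi}
\end{equation}
The bracket, defined in (\ref{br}), is half the generator of the phase
process. The result for two different fields is
(\ref{two})--(\ref{G}). We use the standard semiclassical assumptions, which
are listed in Section 2. Everything after that section is an exact evaluation
of the resulting series.

Several ideas are borrowed. Matrix integrals were used to count orbit pairs in
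\cite{MHBHA,SNMB,MN}. Actions containing the logarithm of a determinant occur
in the color-flavor transformation \cite{Zirn} and in the theory of finite
rank perturbations \cite{MSS}. The separation of diffusons from Cooperons in
Section 4 follows the idea of \cite{AIE}. The new results are the summed
formulas for general phases, and the periodic orbit derivation of the
two-field formula of \cite{THSA}.

\section{Periodic Orbit Theory with General Magnetic Phases}

We measure time in units of $T_H$. The form factor is a sum over pairs of
periodic orbits $(\gamma,\gamma')$, with $\gamma$ in the first field and
$\gamma'$ in the second. The fields are too weak to change the trajectories.
Let $\theta(T)$ and $\theta'(T)$ be the magnetic actions, divided by $\hbar$,
that a trajectory of duration $T$ acquires in the two fields. Both change sign
when the trajectory is reversed.

We assume that $(\theta,\theta')$ has stationary independent increments, with
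a law that is symmetric under
$(\theta,\theta')\to(-\theta,-\theta')$. For a smooth, even, $2\pi$-periodic
function $A$ with $A(0,0)=0$ we define
\begin{equation}
\lb A\rb=\lim_{T\to0}\frac{1}{2T}
\big\lan\!\big\lan A(\theta(T),\theta'(T))\big\ran\!\big\ran ,\label{br}
\end{equation}
where $\lan\!\lan\cdots\ran\!\ran$ is the average over the phases. Then, for
integers $n$ and $n'$,
\begin{equation}
\big\lan\!\big\lan e^{i(n\theta(T)-n'\theta'(T))}\big\ran\!\big\ran
=e^{-T\psi(n,n')},\qquad
\psi(n,n')=2\lb 1-\cos(n\theta-n'\theta')\rb .
\end{equation}
For a Brownian motion, $\lb A\rb$ depends only on the quadratic Taylor
polynomial of $A$. For jumps with rate measure $\nu$, it is
$\frac12\int A\,d\nu$. For example, a handle with $M$ channels is entered at
the rate $2M$. If its Aharonov--Bohm phases in the two fields are $\phi$ and
$\phi'$, then $\lb A\rb=MA(\phi,\phi')$.

The remaining assumptions are those of \cite{MHBHA,SN}. Only orbit pairs that
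differ in encounters contribute, and they are counted by ergodicity and the
sum rule of \cite{HOdA}. A pair consists of $L$ links (called loops in
\cite{SN}) and $V$ encounters, each encounter having $l\ge2$ stretches of
either orbit. Different links and encounters have independent phases, while
the stretches of one encounter share the same phase.

Choose a direction through an encounter. Let $n$ be the number of passages of
$\gamma$ along it minus the number against it, and define $n'$ in the same way
for $\gamma'$. The encounter then gives the factor
$e^{-t_{\rm enc}\psi(n,n')}$, where $t_{\rm enc}$ is its duration. A link of
duration $T_j$ gives $e^{-T_j\psi(1,\pm1)}$, according to whether the orbits
traverse it in the same or in opposite directions.

The integral over the link durations is a convolution, evaluated at
$\tau-\sum l\,t_{\rm enc}$. Only the part linear in every $t_{\rm enc}$
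survives the integration over action differences \cite{MHBHA}. Each encounter
therefore acts on the convolution as $-l\partial_\tau-\psi(n,n')$, as in
\cite{NBM}. With $\omega$ as the Laplace variable, a structure $\alpha$ has
the weight
\begin{equation}
W_\alpha(\omega)=\frac1L\,
\frac{\prod_{\rm encounters}\{-l\omega-\psi(n,n')\}}
{\prod_{\rm links}\{\omega+\psi(1,\pm1)\}} .\label{W}
\end{equation}
Here a structure is a connection pattern with one link marked as the first and
with both orbits oriented. The factor $1/L$ compensates for the marking.
Adding the diagonal terms, we have
\begin{equation}
K_{\rm po}(\tau)=\tau e^{-\tau\psi(1,1)}+\tau e^{-\tau\psi(1,-1)}
+\tau^2\sum_\alpha({\cal L}^{-1}W_\alpha)(\tau),\label{series}
\end{equation}
where ${\cal L}^{-1}$ is the inverse Laplace transform. The term $\alpha$ is
$\tau^{L-V+1}$ times an entire function of the products $\tau\psi$, and we
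call $L-V+1$ its order. Each order contains finitely many structures, so
(\ref{series}) is a well-defined formal power series in $\tau$.

\section{Sum over the Orbit Pairs}

We introduce the formal series in $1/\omega$
\begin{equation}
{\cal F}(\omega)=-\sum_\pm\ln\{\omega+\psi(1,\pm1)\}
+\sum_\alpha W_\alpha(\omega).
\end{equation}
Then $-{\cal F}'(\omega)$ is the termwise Laplace transform of
$K_{\rm po}(\tau)/\tau$.

Let $Z$ be a real $2m\times2m'$ matrix and put $p_l=\tr(ZZ^T)^l$. Let $J$ and
$J'$ be real antisymmetric matrices of sizes $2m$ and $2m'$ with square $-1$,
and put $g=e^{\theta J}$ and $g'=e^{\theta'J'}$. We define
\begin{equation}
{\cal S}=\omega{\cal T}+\lb\ln R\rb,\qquad
{\cal T}=\frac12\sum_{l\ge1}p_l,\qquad
R=\frac{\det(1-gZg'^{-1}Z^T)}{\det(1-ZZ^T)} .\label{action}
\end{equation}
The expansion of this action is
\begin{equation}
{\cal S}=\sum_{l\ge1}\frac1{2l}\Big\{l\omega\,p_l
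+2\lb p_l-\tr(gZg'^{-1}Z^T)^l\rb\Big\}.
\end{equation}

Consider the Feynman graphs of $\ln\int dZ\,e^{-{\cal S}}$. We read a vertex as
an encounter and an edge as a link. The corners carrying row indices are the
stretches of $\gamma$, and those carrying column indices are the stretches of
$\gamma'$. In the eigenbases of $J$ and $J'$, each closed row index loop has
$m$ labels and an eigenvalue $\pm i$, which specifies its orientation. The same
holds for column index loops, with $m'$ labels.

A corner gives $e^{\pm i\theta}$ or $e^{\pm i\theta'}$ according to the
direction of passage. Hence a vertex has the weight $-l\omega-\psi(n,n')$. The
term $l=1$ is diagonal in the two parts of $Z$ with $JZ=\pm ZJ'$. Each part has
dimension $2mm'$ and propagator $\{\omega+\psi(1,\pm1)\}^{-1}$.

The coefficient of $mm'$ selects the graphs with one loop of each kind, that
is, the orbit pairs. The factor $1/2l$ is the symmetry factor of a vertex, so a
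graph is weighted by the inverse order of its automorphism group. This group
permutes the links freely, which reproduces the marking and the factor $1/L$
in (\ref{W}). Thus
\begin{equation}
\ln\int dZ\,e^{-{\cal S}}={\rm const}+mm'{\cal F}(\omega)
+\mbox{higher powers of $m,m'$}.\label{logZ}
\end{equation}
Each order in $1/\omega$ is a polynomial in $m$ and $m'$, so no analytic
continuation is involved.

We need two formulas for extracting such coefficients. Let $P$ be a polynomial
in $p_1,p_2,\dots$ without constant term. First, average $P$ over $Z$ with the
weight $e^{-\omega p_1/2}$, and write $\lan P\ran_0$ for the coefficient of
$mm'$. Then
\begin{equation}
\lan P\ran_0=\int d\varrho\;e^{-\omega p_1/2}P,\qquad
p_l=x_1^l+x_2^l-2y^l,\label{A}
\end{equation}
where $x_1,x_2>0>y$ and
\begin{equation}
d\varrho=\frac{|x_1-x_2|\,|y|\;dx_1dx_2dy}
{2\sqrt{x_1x_2}\,(x_1-y)^2(x_2-y)^2}.\label{rho}
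\end{equation}
Second, let $p_l=\sum_{i=1}^m x_i^l$, and average over $x_i>0$ with the weight
$e^{-\omega p_1}\prod_{i<j}(x_i-x_j)^2$. Then the coefficient of $m^2$ is
\begin{equation}
\int_0^\infty dx\int_{-\infty}^0dy\;\frac{e^{-\omega p_1}P}{(x-y)^2},
\qquad p_l=x^l-y^l .\label{B}
\end{equation}
The measure (\ref{rho}) is Efetov's \cite{Efe}, and (\ref{B}) is closely
related to a formula of J.~M\"uller proved in \cite{NBM}.

To prove these formulas we may put $\omega=1$. Define
$v_k=\sum_l l\,p_{k+l}\,\partial/\partial p_l$ and
$b_k=\sum_{0<i<k}p_ip_{k-i}$. Integration by parts in $Z$ gives
\[
\lan p_{k+1}P\ran=\lan\{(2m+2m'+k)p_k+b_k\}P+2v_kP\ran\qquad(k\ge1),
\]
and $\lan p_1P\ran=\lan4mm'P+2v_0P\ran$. The average of every nonconstant
monomial is divisible by $mm'$. Hence
\begin{equation}
\lan p_{k+1}P\ran_0=\lan(kp_k+b_k)P+2v_kP\ran_0,\qquad
\lan p_1\ran_0=4.\label{rec}
\end{equation}
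This holds for $k\ge0$, and also for $P=1$ when $k\ge1$. The recursion lowers
the degree, so it determines $\lan\cdots\ran_0$.

In the integral (\ref{A}), $v_k$ is the vector field
$\sum_ix_i^{k+1}\partial_{x_i}+y^{k+1}\partial_y$. Its divergence with respect
to $d\varrho$ is
\[
(k+\tfrac12)(x_1^k+x_2^k)+(k+2)y^k
+\frac{x_1^{k+1}-x_2^{k+1}}{x_1-x_2}
-2\sum_{i=1}^2\frac{x_i^{k+1}-y^{k+1}}{x_i-y}=\frac{kp_k+b_k}{2}.
\]
There are no boundary terms. The field is tangent to the boundary planes. Its
flux at distance $\epsilon$ from a line $x_i=y=0$ is $O(\epsilon^{1/2})$, and
the flux at distance $\epsilon$ from the origin is $O(\epsilon^{k+\deg P})$.
So the integral obeys the same recursion.

The normalization is $\int d\varrho\,\delta(\tau-p_1/2)=2/\tau$. In the
variables $(\sqrt{x_1}\pm\sqrt{x_2})^2/4\tau$, this is the elementary integral
\[
2\int_{u,v>0,\;u+v<1}\frac{1-u-v}{(1-4uv)^2}\,du\,dv=1,
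\]
which also gives the leading term $2\tau$ of Efetov's GOE form factor. It
yields the initial value $4$, and (\ref{A}) follows.

In the second case the recursion is
$\lan p_{k+1}P\ran_0=\lan b_kP+v_kP\ran_0$, with $\lan p_1\ran_0=1$. The
divergence of $x^{k+1}\partial_x+y^{k+1}\partial_y$ with respect to
$(x-y)^{-2}dx\,dy$ is $b_k$, and the initial value is immediate. This proves
(\ref{B}).

\section{All Orders at Equal Fields}

Let $\theta=\theta'$, and take $m=m'$ and $J=J'$. We multiply $dZ$ by
$\det(1-ZZ^T)^{-2m}$. The additional vertices carry a factor $m$, so the
coefficient of $m^2$ in (\ref{logZ}) is unchanged. On the domain $ZZ^T<1$ the
new measure is the invariant measure of the symmetric space of $O(2m,2m)$,
whose points are represented by
\[
Y(Z)=\begin{pmatrix}1&Z\\Z^T&1\end{pmatrix}
\begin{pmatrix}1-ZZ^T&0\\0&1-Z^TZ\end{pmatrix}^{-1/2}.
\]
With $\Lambda=\diag(1,-1)$ we have
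\begin{equation}
{\cal T}=\tfrac18\{\tr(\Lambda Y\Lambda Y^{-1})-4m\},\qquad
R=\det\big(Y^{-1}\diag(g,g)\,Y\big)_{++},
\end{equation}
where $++$ denotes the upper left block. Thus $R$ is invariant under $Y\to UY$
for every $U$ in the group $U(m,m)$ that commutes with $\diag(J,J)$.

We use the following integration formula \cite{FJ}. Let a connected semisimple
group have a Cartan involution and a second involution commuting with it, with
fixed subgroups $K$ and $H$. Let $\mathfrak a$ be maximal abelian among the
generators that are odd under both. Then the group equals
$H\exp(\mathfrak a)K$, and its Haar measure in these coordinates has the
density
\[
{\rm const}\times\prod_{\beta>0}|\sinh\beta|^{m^+_\beta}
(\cosh\beta)^{m^-_\beta}.
\]
Here $\beta$ runs over the positive roots of $\mathfrak a$, and $m^\pm_\beta$
are the dimensions of the $\pm1$ eigenspaces of the product of the involutions
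on the root space.

In our case $H=U(m,m)$. With $J$ in $2\times2$ block form,
$\exp(\mathfrak a)$ consists of the matrices $Y(Z_0)$ with
$Z_0=\bigoplus_i\tanh(\vartheta_i/2)\diag(1,-1)$. The generator has doubly
degenerate eigenvalues $\pm\vartheta_i/2$. The roots
$(\vartheta_i\pm\vartheta_j)/2$ therefore have multiplicity $4$, and the roots
$\vartheta_i$ have multiplicity $1$. The product of the involutions fixes the
commutant of $\diag(J,-J)$. This is another copy of $u(m,m)$, in which these
roots have multiplicities $2$ and $1$. Hence $(m^+,m^-)=(2,2)$ and $(1,0)$,
respectively. In terms of $k_i=\cosh\vartheta_i$, the radial measure is
\begin{equation}
{\rm const}\times\prod_{i<j}(k_i^2-k_j^2)^2\prod_idk_i .\label{jac}
\end{equation}

At $Y=UY(Z_0)$ we find $R=\prod_i(\cos^2\theta+k_i^2\sin^2\theta)$, so that
$e^{-\lb\ln R\rb}=\prod_i\Phi(k_i)^{-1}$. In complex notation, the diagonal
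blocks of $U^{-1}\Lambda U$ can be written as $1+2BB^\dagger$ and
$-(1+2B^\dagger B)$, with a complex $m\times m$ matrix $B$. Only the part of
$Y(Z_0)\Lambda Y(Z_0)^{-1}$ that commutes with $\diag(J,J)$ contributes to the
trace, and this part is $\diag(k,-k)$. Therefore
\begin{equation}
{\cal T}=\frac12\sum_i(k_i-1)+\frac12\sum_{i,j}(k_i+k_j)|B_{ij}|^2 .
\end{equation}

The invariant measure on $U(m,m)/U(m)\times U(m)$ is the flat measure $dB$.
Indeed, it is $\det(1-zz^\dagger)^{-2m}dz$ on the matrix ball, and
$B=z(1-z^\dagger z)^{-1/2}$ maps this to $dB$, as one sees from the singular
values. The integral over $B$ is thus Gaussian and is proportional to
$\omega^{-m^2}\prod_{i,j}(k_i+k_j)^{-1}$. Combining it with (\ref{jac}), we
find that the matrix integral is a constant times
\begin{equation}
\omega^{-m^2}\int_{k_i>1}\prod_{i<j}(k_i-k_j)^2
\prod_{i=1}^m\frac{e^{-\omega(k_i-1)/2}\,dk_i}{k_i\Phi(k_i)} .\label{lag}
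\end{equation}
This converges, since $\Phi(k)\ge1$ for $k\ge1$. By Laplace's method, its
expansion at large $\omega$ is the Feynman expansion, for every positive
integer $m$.

We put $k_i=1+2x_i$, expand in the power sums, and apply (\ref{B}). The result
is the termwise identity
\begin{equation}
-{\cal F}'(\omega)=\frac1\omega+\int_0^\infty dx\int_{-\infty}^0dy\,
\frac{e^{-\omega(x-y)}}{x-y}\,
\frac{(1+2y)\Phi(1+2y)}{(1+2x)\Phi(1+2x)} .
\end{equation}
Laplace inversion sets $x-y=\tau$ and gives (\ref{one}). The function $\Phi$ is
analytic and nonzero for ${\rm Re}\,k>0$. For complex $|\tau|<1/2$, both $k$
and $k+2\tau$ remain in this half plane along the integration segment. Hence
the power series converges there.

Let us look at the consequences. Put $b=\psi(1,-1)=4\lb\sin^2\theta\rb$ and
$\mu=b\tau$. For a Brownian phase, $\ln\Phi=b(k^2-1)/4$, and (\ref{one})
becomes (\ref{PM}). This is the agreement conjectured in \cite{NBM}. For a
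general phase, we expand (\ref{one}) at fixed
$\mu_j=4\tau\lb\sin^{2j}\theta\rb$ and obtain
\begin{equation}
K_{\rm po}=\tau+\tau e^{-\mu}-2\tau^2e^{-\mu}
+\tau^3e^{-\mu}\Big\{2+\frac{(\mu-2\mu_2)^2}{6}+2\mu_2-\frac83\mu_3\Big\}
+\cdots .\label{third}
\end{equation}

The third order can be checked directly. Among the orbit pairs listed in
\cite{SN}, only ppi-b and pc-b have encounters with $|n-n'|>2$. By (\ref{W})
their contributions are
\begin{align*}
K_{\mbox{\scriptsize ppi-b}}&=\tau^3e^{-\mu}
\{1+\mu-2\mu_2+\tfrac16(\mu-2\mu_2)^2\},\\
K_{\mbox{\scriptsize pc-b}}&=-\tau^3e^{-\mu}
\{1+\mu-4\mu_2+\tfrac83\mu_3\}.
\end{align*}
The other pairs keep their values in \cite{SN} and add up to
$2\tau^3e^{-\mu}$. The total agrees with (\ref{third}).

The first two orders thus have the Pandey--Mehta form for every phase process.
The third order has it for all $\tau$ if and only if $\lb\sin^4\theta\rb=0$,
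that is, if and only if all jumps are multiples of $\pi$. To see this, note
that each $\mu_j$ is proportional to $\tau$. Agreement therefore requires
$\mu_2(\mu-\mu_2)=0$ and $3\mu_2=4\mu_3$. If $\mu_2=\mu$, then
$\lb\sin^2\theta\cos^2\theta\rb=0$, and so $\mu_3=\mu_2$. In either case
$\mu_2=0$. Conversely, $\mu_2=0$ gives $\ln\Phi=b(k^2-1)/4$.

For the handle, $\Phi(k)=(\cos^2\phi+k^2\sin^2\phi)^M$ and
$\mu_j=\mu\sin^{2j-2}\phi$. At fixed $\mu$ and $\phi$, the change in the third
order coefficient is independent of $M$, so it persists in the semiclassical
regime $M\gg1$.

For a Cauchy phase, $\lb A\rb=(b/2\pi)\int_0^\infty A(\theta)\theta^{-2}d\theta$
and $\ln\Phi=b(k-1)/2$. In this case
\begin{equation}
K_{\rm po}(\tau)=\tau+e^{-\mu}\{\tau-\tau\ln(1+2\tau)\}.
\end{equation}
The nonmonotonic terms are absent at every order, and the form factor is a
weighted mean of the GOE and GUE ones.

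\section{All Orders at Different Fields}

When $\theta\ne\theta'$, the symmetry $U(m,m)$ is lost. We shall instead average
over $J$ and $J'$. This leaves a function of the $p_l$, to which (\ref{A})
applies.

Let $Z$ now be an even map between two copies of the orthosymplectic space
$\mathbb R^{2|2}$. Traces and determinants are read as supertraces and
superdeterminants. Let $e_1,e_2$ be an orthonormal basis of the bosonic plane,
and let $J,J'$ be any even antisymmetric maps with square $-1$. Take a product
$P$ of traces from the expansion of $e^{-{\cal S}}$, of degree $L\ge1$ in
$ZZ^T$.

Wick's theorem gives the same graphs as before. An index loop with total angle
$\varphi$ had the value $2m\cos\varphi$, and it now has the value
$\tr e^{\varphi J}=0$. With the projector $e_1e_1^T$ inserted, its value is
$\cos\varphi$. We therefore give $Z$ the covariance
\[
\omega^{-1}(1+j\,e_1e_1^T)\otimes(1+j'e_1e_1^T).
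\]
The coefficient of $jj'$ in the average of $P$ is then $L^2\lan P\ran_0/4$.
This holds for every choice of $J$ and $J'$, so averaging $P$ over them does
not change $\lan P\ran_0$.

On the fermionic plane the quaternions act, with transposition given by
conjugation. For a purely imaginary quaternion $B$ we have
$\det(d+B)=(d^2+|B|^2)^{-1}$. A vector $\eta$ in this plane has two Grassmann
components. If $w=\eta^T\eta/2$, then $\eta\eta^T=-w$, $w\eta=0$ and $w^2=0$.
For two such vectors we write $\ell(a)=\eta^Ta\eta'$, so that
\begin{equation}
\ell(a)\ell(c)=-2\,{\rm Re}(a\bar c)\,ww' .\label{ll}
\end{equation}
With a unit imaginary quaternion $u$, we take
\begin{equation}
J=\begin{pmatrix}0&-(1-w)&-\eta^T\\1-w&0&(u\eta)^T\\
\eta&-u\eta&(1+w)u\end{pmatrix},
\end{equation}
and we define $J'$ likewise with $\eta'$, $w'$ and $u'$.

These matrices form an orbit of the subgroup $OSp(1|2)$ that fixes $e_1$ and
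moves $e_2$ to $(1-w)e_2+\eta$. The normalized invariant average over this
subgroup \cite{BT} is as follows. We drop the terms linear in $\eta$, replace
$w$ by $1$, and symmetrize under $e_2\to-e_2$. This is the average over the
supersphere. We then integrate $u$ uniformly over the unit sphere.

This average is also invariant under rotations of the bosonic plane, which act
as $\eta\to e^{\varphi u}\eta$. The two subgroups generate $OSp(2|2)$, so the
mean of every tensor power of $J$ is $OSp(2|2)$ invariant. By the first
fundamental theorem \cite{LZ}, every invariant tensor of this supergroup is a
linear combination of products of the metric. Hence
\begin{equation}
G=\mbox{mean over $J,J'$ of }e^{-\lb\ln R\rb}
\end{equation}
is, degree by degree, a polynomial in the $p_l$. Applying (\ref{A}) and using
$\int d\varrho\,(p_1/2)e^{-\omega p_1/2}=2/\omega$, we obtain the termwise
identity
\begin{equation}
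-{\cal F}'(\omega)=\int d\varrho\;{\cal T}e^{-\omega{\cal T}}\,G .\label{FG}
\end{equation}

It remains to compute $G$ at $Z=\diag(a_1,a_2,a,a)$, with $x_i=a_i^2$ and
$y=a^2$. We use the abbreviations
\begin{gather*}
s=\sin\theta,\quad s'=\sin\theta',\quad S=ss',\quad
C=\cos\theta\cos\theta',\\
v=\bar uu',\quad t={\rm Re}\,v,\quad z=yt,\quad
\kappa=a_1a_2,\quad X=x_1+x_2,\\
\Delta_0=(x_1-y)(x_2-y),\quad \Gamma_0=Xy-2\kappa z .
\end{gather*}
The variable $t$ is uniform on $[-1,1]$. By transposition, the numerator of $R$
is the determinant of
\[
g-Zg'Z^T=\begin{pmatrix}d_1&-\chi&-V_1^T\\ \chi&d_2&-V_2^T\\
V_1&V_2&d+B\end{pmatrix},
\]
where
\begin{align*}
d_i&=\cos\theta-x_i\cos\theta', & d&=\cos\theta-y\cos\theta',\\
\chi&=s(1-w)-s'\kappa(1-w'), & B&=s(1+w)u-s'y(1+w')u',\\
V_1&=s\eta-s'aa_1\eta', & V_2&=-su\eta+s'aa_2u'\eta' .
\end{align*}
Put $\Sigma_{ij}=V_i^TV_j$, $\Omega=V_2^TBV_1$, $\tilde h=d_1d_2+\chi^2$ and
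$\tilde f=d^2+|B|^2$. Eliminating the fermionic block gives
\begin{equation}
\det(g-Zg'Z^T)=\frac{\tilde h}{\tilde f}
+\frac{d(d_2\Sigma_{11}+d_1\Sigma_{22})-2\chi\Omega}{\tilde f^2}
+\frac{d^2(\Sigma_{11}\Sigma_{22}-\Sigma_{12}^2)+\Omega^2}{\tilde f^3}.
\label{schur}
\end{equation}
With $h_0=1+\kappa^2-CX-2S\kappa$ and $f_0=1+y^2-2Cy-2Sz$, the ingredients are
\begin{align*}
\tilde h&=h_0+2(S\kappa-s^2)w+2(S\kappa-s'^2\kappa^2)w'-2S\kappa\,ww',\\
\tilde f&=f_0+2(s^2-Sz)w+2(s'^2y^2-Sz)w'-2Sz\,ww',\\
\Sigma_{11}&=2s^2w+2s'^2x_1yw'-2Saa_1\ell(1),\\
\Sigma_{22}&=2s^2w+2s'^2x_2yw'-2Saa_2\ell(v),\\
\Omega&=-2s^2(s-s'z)w-2s'^2\kappa(sz-s'y^2)w'+2Sz(s-s'\kappa)ww'\\
&\qquad+Sa\{(sa_1-s'ya_2)\ell(1)+(sa_2-s'ya_1)\ell(v)\}.
\end{align*}
By (\ref{ll}) we have $\Sigma_{11}\Sigma_{22}=4S^2\Gamma_0ww'$,
$\Sigma_{12}^2=-\frac12\Sigma_{11}\Sigma_{22}$ and
$\Omega^2=-\frac12|B|^2\Sigma_{11}\Sigma_{22}$. The last numerator in
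(\ref{schur}) is therefore $2S^2\Gamma_0(4d^2-f_0)ww'$. The coefficient of
$ww'$ in the middle numerator is
$4S\{\kappa(s^2+s'^2y^2)-z(s^2+s'^2\kappa^2)\}$. Expanding the denominators, we
find that (\ref{schur}) equals
\begin{equation}
\frac{h_0}{f_0}
+\frac{\rho w+\rho'w'-Sa\{c_+\ell(1+v)+c_-\ell(1-v)\}}{f_0^2}
+\frac{\rho_4\,ww'}{f_0^3},\label{raw}
\end{equation}
with
\begin{align*}
\rho&=2S(\kappa f_0+zh_0)-2s^2\Delta_0-2S^2\Gamma_0,\\
\rho'&=2S(\kappa f_0+zh_0)-2s'^2\Delta_0-2S^2\Gamma_0,\\
c_\pm&=(a_1\pm a_2)\{1\pm y\kappa-(C\pm S)(y\pm\kappa)\},\\
\rho_4&=2Sf_0(zh_0-\kappa f_0)+2S^2f_0(\Gamma_0-2\Delta_0)
-8S^2h_0(y^2-z^2)\\
&\qquad+8S\Delta_0\{S(1+y^2)-z(s^2+s'^2)\}.
\end{align*}

We now pass to Efetov's variables. With $N=(1-x_1)(1-x_2)$, they are
$\lambda_{1,2}=(1\pm\kappa)/\sqrt N$ and $\lambda=(1+y)/(1-y)$. We define
\begin{gather}
\alpha_j=\lambda_j^2-1,\qquad
\beta_{1,2}=\tfrac12(\lambda^2-1)(1\pm t),\qquad
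\sigma_{1,2}=\sin^2\frac{\theta\mp\theta'}{2},\nonumber\\
\Delta=\lambda_1^2+\lambda_2^2+\lambda^2-2\lambda\lambda_1\lambda_2-1,\qquad
\Gamma=\alpha_1\beta_2+\alpha_2\beta_1,\label{defs}\\
h=1+\sigma_1\alpha_1+\sigma_2\alpha_2,\qquad
f=1+\sigma_1\beta_1+\sigma_2\beta_2 .\nonumber
\end{gather}
The relations between the two sets of variables are
\begin{gather*}
\frac{(h_0,\,4\kappa)}{N}=(h,\,\alpha_1-\alpha_2),\qquad
\frac{(f_0,\,4y,\,4z)}{(1-y)^2}=(f,\,\beta_1+\beta_2,\,\beta_1-\beta_2),\\
\frac{4(\Delta_0,\,\Gamma_0)}{N(1-y)^2}=(\Delta,\,\Gamma).
\end{gather*}
Dividing (\ref{raw}) by $\det(1-ZZ^T)=N/(1-y)^2$, we obtain
\begin{equation}
R=\frac hf\,(1+rw+r'w'-r_1\xi_1-r_2\xi_2+q\,ww').\label{R}
\end{equation}
Here $\xi_{1,2}=a(a_1\pm a_2)\ell(1\pm v)/\{\sqrt N(1-y)\}$. By (\ref{ll}),
$\xi_j^2=-2\alpha_j\beta_jww'$ and $\xi_1\xi_2=0$. The coefficients are
\begin{align}
r&=\frac S2\Big(\frac{\alpha_1-\alpha_2}{h}+\frac{\beta_1-\beta_2}{f}\Big)
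-\frac{s^2\Delta+S^2\Gamma}{2hf},\qquad
r'=r+\frac{(s^2-s'^2)\Delta}{2hf},\nonumber\\
r_1&=\frac{S\{(1-\sigma_1)\lambda_2+\sigma_1\lambda\lambda_1\}}{hf},\qquad
r_2=\frac{S\{(1-\sigma_2)\lambda_1+\sigma_2\lambda\lambda_2\}}{hf},
\nonumber\\
q&=\frac S2\Big(\frac{\beta_1-\beta_2}{f}-\frac{\alpha_1-\alpha_2}{h}\Big)
+\frac{S^2(\Gamma-2\Delta)}{2hf}-\frac{2S^2\beta_1\beta_2}{f^2}\nonumber\\
&\qquad+\frac{S\Delta\{2S(1+\lambda^2)-(\beta_1-\beta_2)(s^2+s'^2)\}}{2hf^2}.
\label{coef}
\end{align}

The coefficient of $ww'$ in $\ln R$ is $q-rr'+\sum_j\alpha_j\beta_jr_j^2$. The
expansion of $e^{-\lb\ln R\rb}$ in the Grassmann variables terminates, and its
mean follows by replacing $w$ and $w'$ by $1$ and dropping the terms linear in
$\xi_j$. The reflections of $e_2$ exchange $\lambda_1$ and $\lambda_2$, so they
are taken into account by integrating over both orderings. On symmetric
functions, (\ref{rho}) becomes
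$2(1-\lambda^2)\Delta^{-2}d\lambda_1d\lambda_2d\lambda$. Moreover,
${\cal T}=(\lambda_1\lambda_2-\lambda)/2$. Inverting (\ref{FG}), we arrive at
\begin{equation}
K_{\rm po}(\tau)=4\tau^2\int_1^\infty\! d\lambda_1\int_1^\infty\! d\lambda_2
\int_{-1}^1\! d\lambda\;\frac{1-\lambda^2}{\Delta^2}\,
\delta(\lambda_1\lambda_2-\lambda-2\tau)\,G,\label{two}
\end{equation}
\begin{align}
G=\frac12\int_{-1}^1dt\;e^{\lb\ln(f/h)\rb}
\Big\{&(1-\lb r\rb)(1-\lb r'\rb)+\lb rr'-q\rb\nonumber\\
&-\sum_{j=1}^2\alpha_j\beta_j\big(\lb r_j\rb^2+\lb r_j^2\rb\big)\Big\},
\label{G}
\end{align}
with the functions defined in (\ref{defs}) and (\ref{coef}).

Let us justify the inversion. For $0<\tau<1/2$ we have $\lambda>0$,
$f\ge\lambda^2$ and $h\ge1$. The symmetrized $G$ is therefore analytic in the
variables $\zeta_i=x_i/(1-x_i)$ and $\zeta=y/(1-y)$. In these variables
${\cal T}$ is linear, and $d\varrho$ is a scale invariant measure times an
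analytic factor. Rescaling them by $\tau$ shows that the right side of
(\ref{two}) is analytic on $0\le\tau<1/2$.

Now restrict the integral (\ref{FG}) to a neighborhood ${\cal T}<\tau_0$ of the
origin. By Laplace's method, its expansion at large $\omega$ is the termwise
integral. By Watson's lemma, this expansion is also the termwise Laplace
transform of (\ref{two}) divided by $\tau$. Hence (\ref{series}) is the Taylor
series of (\ref{two}), and it has a positive radius of convergence.

We finally compare with RMT. Let $\theta$ and $\theta'$ be multiples of one
Brownian motion, with factors proportional to the two fields. Put
$A_j=\lb\sigma_j\rb$ and $A=A_2-A_1$. Only quadratic Taylor terms contribute to
the brackets, so that
\begin{gather*}
\lb S\rb=A,\qquad \lb s^2\rb+\lb s'^2\rb=2(A_1+A_2),\qquad
\lb s^2\rb\lb s'^2\rb=A^2,\\
\lb r\rb=\tfrac12A(\alpha_1-\alpha_2+\beta_1-\beta_2)
-\tfrac12\Delta\lb s^2\rb,\qquad
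\lb q\rb=\tfrac12A(\beta_1-\beta_2-\alpha_1+\alpha_2),\\
\lb r_1\rb=A\lambda_2,\qquad\lb r_2\rb=A\lambda_1,\qquad
\lb rr'\rb=\lb r_j^2\rb=0 .
\end{gather*}
The integrand of (\ref{G}) is then a quadratic polynomial in $t$ times
$e^{xt}$, with $x=A(1-\lambda^2)/2$. We integrate over $t$ and use the identity
\[
(\lambda_1^2-\lambda_2^2)^2+(1-\lambda^2)^2
+2(1-\lambda^2)(2\lambda_1^2\lambda_2^2-\lambda_1^2-\lambda_2^2)
=\Delta(\Delta+4\lambda\lambda_1\lambda_2).
\]
The result is
\begin{align}
(1-\lambda^2)G={}&e^{-\sum_jA_j(2\lambda_j^2-\lambda^2-1)/2}
\Big\{(1-\lambda^2)\cosh x-(\lambda_1^2-\lambda_2^2)\sinh x\nonumber\\
&+\Delta\big[2(A_2\lambda_2^2-A_1\lambda_1^2)\sinh x
+(1-\lambda^2)(A_2e^{-x}+A_1e^{x})\big]\Big\}.\label{gauss}
\end{align}
With $A_1=\pi^2x_u^2/2$ and $A_2=2\pi^2\bar x^2$, the integral (\ref{two}) is
exactly the Fourier transform of the RMT correlation function in
Eqs.~(8)--(10) of \cite{THSA}, at $x_o=0$.

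Two further effects are easily included. A perturbation that preserves time
reversal adds $\pi^2x_o^2l^2$ to $\psi$, with $l=1$ for a link. Leads with
$M_0$ open channels add $M_0$ \cite{KS}. These changes add
$\frac12\sum_l(\pi^2x_o^2l+M_0/l)p_l$ to ${\cal S}$. Since this depends only on
the $p_l$, it multiplies $G$ by
\[
\Big(\frac{1+\lambda}{\lambda_1+\lambda_2}\Big)^{M_0}
\exp\Big\{-\frac{\pi^2x_o^2}{4}
(2\lambda_1^2\lambda_2^2-\lambda_1^2-\lambda_2^2-\lambda^2+1)\Big\}.
\]
For Gaussian phases we thus recover the full formula of \cite{THSA}, as well as
the crossover formula whose first terms were checked in \cite{KS}.

To summarize, the periodic orbit series in the GOE--GUE crossover has been
summed for two arbitrary weak fields and for every symmetric phase process with
stationary independent increments. The sum is (\ref{two}), and at equal fields
it is (\ref{one}). Gaussian phases give the known RMT results at all orders.
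Jumps of the phase give a family of different crossovers, which first separate
from that of Pandey and Mehta at the third order. These conclusions rest on the
semiclassical assumptions of Section 2 and concern $\tau<1/2$. We have not
treated the oscillatory terms that govern times beyond $T_H$, nor derived the
non-Gaussian formulas from a random matrix ensemble.

\end{document}
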